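# A short proof of the classification of convex ancient curve shortening flows in the disc with mixed boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langford, Liu and McNamara classified the convex ancient curve shortening flows in the disc that have one fixed end and one free end. We give a short proof of their full theorem, using only the maximum principle and local parabolic theory. The main step is a single estimate for the Wronskian of the height function and the unstable eigenfunction. It holds on every convex ancient flow, and gives both the asymptotics and uniqueness.

## 1. Introduction

Let $D$ be the closed unit disc and $D_+$ its upper half. Fix $o=(-d,0)$ with $0<d\le 1$. A *flow* is a smooth family of arcs $\Gamma_t\subset D$ moving by curvature, with one end fixed at $o$ and the other, the *free end*, meeting $\partial D$ orthogonally. Flows are continued to their maximal time $\omega$. An arc is *convex* if it is embedded and lies on the boundary of its convex hull. Let $\lambda\in(0,1)$ be the positive solution of $\tanh(\lambda(1+d))=\lambda$.

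**Theorem.** *Up to time translation and reflection in the $x$-axis, there is exactly one non-flat convex ancient flow. It lies in $D_+$, its curvature is positive except at $o$, and it has the following properties.*

**(a)** *As $t\to-\infty$, $\Gamma_t$ converges smoothly to $[-d,1]\times\{0\}$. As a graph $y=u(x,t)$ it satisfies, for some $A>0$ and uniformly in $x$,*
$$u(x,t)=A\,e^{\lambda^2t}\sinh(\lambda(x+d))\,\bigl(1+O(e^{2\lambda^2t})\bigr).$$

**(b)** *If $d<1$, then $\omega=\infty$ and $\Gamma_t$ converges smoothly to $[-1,-d]\times\{0\}$ as $t\to\infty$.*

**(c)** *If $d=1$, then $\omega<\infty$ and $\Gamma_t$ contracts to $o$ as $t\to\omega$. The singularity is of type II, and the standard type-II blow-up converges locally smoothly to the right half of the downward translating Grim Reaper, $y=\log\cos x-t$, $0\le x<\pi/2$.*

Apart from the error term in (a), this is Theorem 1.1 of Langford, Liu and McNamara [LLM]. The normalizing factor printed there as $e^{\lambda^2t}$ should read $e^{-\lambda^2t}$, as their proof shows. The curvature necessarily vanishes at a fixed end.

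### Previous work

The only earlier proof I know is that of [LLM]. It adapts the method of Bourni and Langford [BL] for two free ends, which was extended to convex domains in [BBC].

That proof builds one solution using two families of circular barriers and hairclip curves fitted to $\partial D$. Three further curvature estimates give the decay rate of this particular solution. An intersection argument transfers the rate to other solutions, with a separate treatment of $d=1$. Weak compactness and Fourier analysis then identify the profile. The blow-up in (c) is referred to the standard analysis of type-I and type-II singularities.

More recently, Bourni and Franz [BF] proved general existence and uniqueness theorems for ancient flows emanating from a free boundary minimal hypersurface. They use a fixed point theorem and the Merle–Zaag lemma. Their results concern the pure free boundary condition and assume backward convergence.

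### What is new

The contribution is a simpler proof, which also yields the relative error term in (a).

* Existence needs no barriers or special solutions. We start from a broken line with its corner rounded.
* One maximum principle argument (Lemma 4) gives the profile of every convex ancient flow, for all $d\in(0,1]$ at once. The rate follows from the first variation of area. This replaces the three curvature estimates, both intersection arguments and the spectral analysis.
* Part (c) is proved directly. We use no monotonicity formula, Harnack inequality or classification of solitons.

No result of [LLM], [BL] or [BF] is used. From [BL] and [LLM] we keep three ideas: taking a limit of very old flows, comparing a flow with time translates of another, and using the monotonicity of the curvature along the arc. Other borrowed ideas are credited where they occur.

## 2. Notation and a curvature bound

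Identify $\mathbb R^2$ with $\mathbb C$. Let $s\in[0,L(t)]$ be arclength from $o$, and put $T=\gamma_s=e^{i\theta}$, $N=iT$ and $\kappa=\theta_s$. Parametrize the flow so that $\gamma_t=\kappa N$, and write $\Box=\partial_t-\partial_s^2$. The usual evolution equations are
$$\partial_t\,ds=-\kappa^2ds,\quad \Box|\gamma|^2=-2,\quad \Box\theta=0,\quad \Box\kappa=\kappa^3,\quad \Box\kappa_s=4\kappa^2\kappa_s. \tag{1}$$

Let $\alpha(t)$ and $\beta(t)$ be the values of $\theta$ at $o$ and at the free end. The free boundary condition says that $\gamma=T=e^{i\beta}$ there. Differentiating the boundary conditions in time gives
$$\kappa=0,\ \ \alpha'=\kappa_s\quad\text{at }o,\qquad\qquad \beta'=\kappa_s=\kappa\quad\text{at the free end}. \tag{2}$$

Suppose that $\kappa\ge0$ and $\kappa\not\equiv0$ at some time. By the maximum principle and Hopf's lemma, at all later times
$$\kappa>0\text{ away from }o,\qquad \kappa_s>0\text{ at both ends},\qquad \alpha'>0,\quad\beta'>0. \tag{3}$$

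When $\kappa\ge0$ we also have
$$(L^2)'=-2L\int\kappa^2ds\le-2(\beta-\alpha)^2,\qquad d\sin\beta=\int\sin(\beta-\theta)\,ds\le L(\beta-\alpha). \tag{4}$$
The first inequality is Cauchy–Schwarz. In the second formula, both sides of the equality are $\langle o-e^{i\beta},ie^{i\beta}\rangle$.

We use two standard facts of local parabolic theory; see [LSU, Chapters IV–V] and [S].

**(S1)** A smooth arc satisfying the boundary conditions and their compatibility conditions generates a unique smooth flow for a short time. Compatibility is automatic if the arc is straight near its ends.

**(S2)** If $|\kappa|\le\Lambda$ and $L\ge1/\Lambda$ during $[t-1/\Lambda,t]$, then each derivative of $\kappa$ at time $t$ is bounded in terms of $\Lambda$ and its order. The bounds remain uniform if $D$ is replaced by a larger disc.

For (S1), one writes the solution as a graph over the initial arc. It stays in $D$ because $\Box|\gamma|^2<0$. Fact (S2) is linear regularity theory: in the coordinates $(s,t)$ we have $\kappa_t=\kappa_{ss}+(\int_0^s\kappa^2)\kappa_s+\kappa^3$, with the linear boundary conditions (2).

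Consequently, flows with curvature bounded above and length bounded below subconverge smoothly, and a flow with these bounds extends past any finite time. All the curvature bounds we need for this come from Tso's quotient [T]. (See [LWZ] for another free boundary version of it.)

**Lemma 1.** *Let $c>0$ and $|p|\le1-2c$. If $\kappa\ge0$ and $h:=\langle p-\gamma,N\rangle\ge2c$ during $[t_0,t_1)$, then $\kappa\le 6c^{-2}+2(t-t_0)^{-1}$ during $(t_0,t_1)$.*

*Proof.* We have $h_s=-\kappa\langle p-\gamma,T\rangle$ and $\Box h=\kappa^2h-2\kappa$. Put $q=\kappa/(h-c)$, so that $cq\le\kappa\le2q$. Suppose that $q$ reaches $3c^{-2}+(t-t_0)^{-1}$ for a first time.

This does not happen at $o$, where $q=0$. Nor does it happen at the free end, where we would have
$$q_s=q-q^2(1-\langle p,\gamma\rangle)\le q-2cq^2<0.$$
At an interior point we would have $q_s=0$ and
$$-(t-t_0)^{-2}\le\Box q=q^2(2-c\kappa)\le q^2(2-c^2q)\le-q^2,$$
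which contradicts $q>(t-t_0)^{-1}$. ∎

## 3. Existence

Call an arc satisfying the boundary conditions *admissible* if $\kappa\ge0$ and $0\le\alpha<\beta<\pi$. Along such an arc, $y$ increases from $0$ to $\sin\beta$.

Prolong the arc by the leftward horizontal ray from $o$ and by the outward radial ray from $e^{i\beta}$. The resulting curve turns left through the total angle $\beta<\pi$. It therefore bounds a convex set $\Omega$, which lies in the sector $\{\beta\le\arg\le\pi\}$. In particular, the arc is convex. The area $S$ of $D_+\setminus\Omega$ satisfies
$$S\ge\beta/2,\qquad S'=\int\kappa\,ds=\beta-\alpha. \tag{5}$$

If $\beta\le\beta_1<\pi$, then $\Omega$ contains the cap cut from $D$ by the chord from $e^{i\beta_1}$ to $-1$. Choose a disc $B_{2c}(p)$ in this cap. Then $h\ge2c$, so **Lemma 1 applies to admissible flows while $\beta\le\beta_1$, with $c$ depending only on $\beta_1$.**

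**Lemma 2.** *A flow starting from an admissible arc remains admissible, and $\beta\to\pi$ as $t\to\omega$.*

*Proof.* By (3), admissibility can fail only if $\beta$ reaches $\pi$. At the first such time we would have $0=\sin\beta=\int\sin\theta\,ds>0$.

Suppose that $\beta$ increases to a limit less than $\pi$. Then $\kappa$ is bounded and $L\ge\sin\beta$ is bounded below, so $\omega=\infty$. By (4), $\beta-\alpha$ has a positive lower bound, and so $L^2$ eventually becomes negative. This is absurd. ∎

For $0<\rho<\pi/2$, take the broken line from $o$ through the origin to $e^{i\rho}$, and round off its corner convexly. This gives an admissible arc which is straight near its ends and has $S\le2\rho$. Let it flow. By Lemma 2 we may translate time so that $\beta(0)=\pi/2$. Let $t_\rho<0$ be the starting time.

By (5), $S'\le2S$, so
$$\pi/4\le S(0)\le2\rho\, e^{2|t_\rho|}.$$
Hence $t_\rho\to-\infty$ as $\rho\to0$.

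During $[t_\rho+1,0]$ the curvature is bounded independently of $\rho$, and $1\le L\le2\pi$. A subsequence therefore converges smoothly to a flow on $(-\infty,0]$ with $\kappa\ge0$, $0\le\theta\le\pi/2$ and $\beta(0)=\pi/2$. This flow is convex. By (4), $\alpha(0)<\beta(0)$, so it is not flat. By Lemma 2 its maximal continuation is also convex. This proves existence.

## 4. Asymptotics and uniqueness

From now on, $\Gamma_t$ is any non-flat convex ancient flow.

**Lemma 3.** *After a reflection if necessary, $\Gamma_t$ is admissible and satisfies (3) at all times. It converges smoothly to $[-d,1]\times\{0\}$ as $t\to-\infty$.*

*Proof.* On each time slice $\kappa$ has one sign, and the maximum principle preserves that sign. A straight slice stays straight, so no sufficiently early slice is straight. After a reflection, (3) therefore holds at all times.

By convexity, $o$ lies to the left of the tangent line at the free end. That is, $d\sin\beta\ge0$. Since $\beta$ is continuous and strictly increasing, we may take $0<\beta<\pi$.

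Convexity also gives $L\le2\pi$. By the first part of (4), $\beta-\alpha\to0$ along a sequence of times tending to $-\infty$. So the monotone functions $\alpha$ and $\beta$ have a common limit in $[0,\pi)$ as $t\to-\infty$. By the second part of (4), this limit is $0$. Thus $\alpha>0$, the flow is admissible, and $\theta\to0$ uniformly.

Lemma 1 and (S2) bound all derivatives of $\theta$ as $t\to-\infty$. By interpolation, the convergence is smooth. ∎

In the rest of this section we consider only times at which $\beta\le\pi/4$. Then $\Gamma_t$ is the graph of a function $u$ on $[-d,\cos\beta]$, with
$$u_t=\sigma u_{xx},\qquad \sigma=\frac1{1+u_x^2},\qquad 0\le u_x\le\tan\beta,\qquad u_{xx}\ge0.$$
Put
$$\xi=x+d,\qquad \phi(x)=\frac{\sinh\lambda\xi}{\sinh\lambda(1+d)}.$$
Then $\phi''=\lambda^2\phi$, and the choice of $\lambda$ gives $\phi(1)=\phi'(1)=1$.

**Lemma 4.** *We have $u/\phi=\beta+O(\beta^3)$, uniformly in $x\in(-d,\cos\beta]$.*

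*Proof.* Let $g=\phi'/\phi=\lambda\coth\lambda\xi$. On $(-d,1]$ we have $g\ge g(1)=1$, and so
$$g'=\lambda^2-g^2\le-(1-\lambda^2)<0,\qquad g''=-2gg'.$$
Consider the normalized Wronskian
$$w=u_x-gu=\phi\,(u/\phi)_x .$$
Differentiation gives
$$w_x=u_{xx}-gw-\lambda^2u,\qquad w_{xx}=u_{xxx}-gu_{xx}-2g'w. \tag{6}$$
Since $w_t=\sigma(u_{xxx}-gu_{xx})-2\sigma^2u_xu_{xx}^2$, it follows that
$$w_t-\sigma w_{xx}=2\sigma\bigl(g'w-\sigma u_xu_{xx}^2\bigr). \tag{7}$$
The coefficient of $w$ is negative: passing from $u$ to $w$ has removed the unstable mode.

We claim that $z=w/\xi$ satisfies $|z|\le C\beta^3$. Since $u=u_{xx}=0$ at $x=-d$ and $g=1/\xi+O(\xi)$, Taylor's theorem gives $|z|\le C\xi\|u(\cdot,t)\|_{C^3}$. So $z$ extends continuously by zero to $x=-d$. By Lemma 3, $z\to0$ uniformly as $t\to-\infty$.

Hence, for any $t_1$, the function $|z|$ attains its maximum over $\{t\le t_1\}$. As $\beta$ is increasing, it suffices to prove the claim at such a maximum point. We may assume that $z\neq0$ there. There are three cases.

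* *The point is at the free end.* Then $\xi\ge\cos(\pi/4)$, and $w=\tan\beta-g(\cos\beta)\sin\beta=O(\beta^3)$ because $g(1)=1$.

* *The point is interior and $z>0$.* Then $z_x=0$ and $w_t-\sigma w_{xx}=\xi(z_t-\sigma z_{xx})\ge0$. The right side of (7) is negative, so this case does not occur.

* *The point is interior and $z<0$.* Now $w_t-\sigma w_{xx}\le0$, so (7) gives
$$(1-\lambda^2)\,\xi|z|\le u_xu_{xx}^2.$$
Both $w$ and $w_x=z$ are negative. Convexity and (6) therefore give
$$0\le u_{xx}=w_x+gw+\lambda^2u\le u\le\xi\tan\beta.$$
Thus $|z|\le2\tan^3\beta/(1-\lambda^2)$.

This proves the claim. Since $\xi/\phi$ is bounded, $(u/\phi)_x=z\xi/\phi=O(\beta^3)$. Now integrate from the free end, where $u/\phi=\sin\beta/\phi(\cos\beta)=\beta+O(\beta^3)$. ∎

**Proof of (a).** Let $I=\int_{-d}^1\phi\,dx$, so that $1-\phi'(-d)=\lambda^2I$. The part of $D_+$ with $x>\cos\beta$ has area $O(\beta^3)$. Lemma 4 therefore gives
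$$S=I\beta+O(\beta^3).$$
Letting $x\to-d$ in Lemma 4 gives $\tan\alpha=\phi'(-d)\beta+O(\beta^3)$. By (5),
$$S'=\beta-\alpha=\lambda^2I\beta+O(\beta^3),\qquad\text{and so}\qquad(\log S)'=\lambda^2+O(S^2).$$

Since $S\to0$ as $t\to-\infty$, this equation shows that $S$ decays exponentially. Then $S^2$ is integrable, so $\log S-\lambda^2t$ has a finite limit. Integrating once more shows that the limit is approached at the rate $O(e^{2\lambda^2t})$. Hence, for some $B>0$,
$$\beta=Be^{\lambda^2t}\bigl(1+O(e^{2\lambda^2t})\bigr),\qquad u/\phi=Be^{\lambda^2t}\bigl(1+O(e^{2\lambda^2t})\bigr). \tag{8}$$
Together with Lemma 3, this proves (a). ∎

**Proof of uniqueness.** Take two flows as in Lemma 3, translated in time so that both have $B=1$. Choose $t_1$ so that both have $\beta\le\pi/4$ up to time $t_1+1$. Fix $\tau\in(0,1)$. Let $u,\beta$ refer to the first flow at time $t$, and let $\tilde u,\tilde\beta$ refer to the second at time $t+\tau$.

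By (8), for all sufficiently negative $t$,
$$\tilde\beta>\beta\qquad\text{and}\qquad v:=\tilde u-u>0\ \text{ on }(-d,\cos\tilde\beta].$$
The function $v$ solves a linear uniformly parabolic equation and vanishes at $x=-d$. At $x=\cos\tilde\beta$ it is at least $\sin\tilde\beta-\sin\beta$. So $v$ stays positive as long as $\tilde\beta>\beta$. At a first time $t\le t_1$ with $\tilde\beta=\beta$, we would have $v=v_x=0$ at the common free end, contrary to Hopf's lemma.

Both inequalities therefore hold for all $t\le t_1$. Let $\tau\to0$, and then exchange the two flows. They agree for $t\le t_1$, and by (S1) they agree thereafter. ∎

## 5. The forward limit

**Lemma 5.** *We have $\kappa_s\ge0$. Moreover, a point $(x,y)\in\Gamma_t$ with tangent angle $\theta$ satisfies*
$$(x-\cos\beta)\,\sin\frac{\theta+\beta}2\le\sin\beta. \tag{9}$$

*Proof.* By Lemma 3, $\max|\kappa_s|\to0$ as $t\to-\infty$. Also
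$$\kappa^2=2\int_0^s\kappa_s\theta_s\,ds\le2\beta\max|\kappa_s|,$$
so $\max\kappa^2$ is integrable near $t=-\infty$ by (8). Since $\Box\kappa_s=4\kappa^2\kappa_s$ and $\kappa_s>0$ at both ends, the maximum principle gives, for $t_0<t$,
$$\kappa_s(\cdot,t)\ge-\exp\Bigl(4\int_{-\infty}^t\max\kappa^2\Bigr)\max|\kappa_s(\cdot,t_0)|.$$
Letting $t_0\to-\infty$ yields $\kappa_s\ge0$.

Inequality (9) comes from Vogt's theorem [V] on arcs of monotone curvature, whose proof we include. Put $m=(\theta+\beta)/2$, and parametrize the arc from $(x,y)$ to the free end by its tangent angle $\psi$. Then
$$(x-\cos\beta)\sin m+(\sin\beta-y)\cos m=\int_\theta^\beta\frac{\sin(\psi-m)}{\kappa}\,d\psi\le0,$$
because $\sin(\psi-m)$ is odd about $m$ and $1/\kappa$ is nonincreasing. Since $0\le y\le\sin\beta$, (9) follows. ∎

Recall from Lemma 2 that $\beta\to\pi$ as $t\to\omega$. In particular, $y\to0$ uniformly on $\Gamma_t$.

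**Proof of (b).** Let $d<1$, and apply (9) at $o$. The first factor tends to $1-d>0$, so $\sin\frac{\alpha+\beta}2\to0$. Hence $\alpha\to\pi$. Thus $\theta\to\pi$ uniformly, and $\Gamma_t$ converges to $[-1,-d]\times\{0\}$ in $C^1$.

For $p=(0,-\frac12)$ we have $h\to\frac12$ uniformly, so Lemma 1 bounds $\kappa$ near time $\omega$. As $L\ge1-d$, it follows that $\omega=\infty$. By (S2) the convergence is smooth. ∎

**Contraction when $d=1$.** Since $\Gamma_t\subset D$, we have $\alpha\le\pi/2$. Since $\alpha$ is strictly increasing, in fact $\alpha<\pi/2$. So $\beta-\alpha\ge1$ for $t$ near $\omega$, and (4) gives
$$\omega<\infty,\qquad L(t)^2\ge2(\omega-t)\quad\text{for $t$ near }\omega. \tag{10}$$
At these times the rightmost point of $\Gamma_t$ has $\theta=\pi/2$. Applying (9) there gives $\max x\to-1$. So $\Gamma_t$ contracts to $o$, and $L\to0$ by convexity.

## 6. The half Grim Reaper

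Let $d=1$, and normalize time so that $\beta(0)=\pi/2$. Write $k(t)$ for the curvature at the free end. By Lemma 5, $k=\max\kappa$.

### Step 1. The singularity is of type II

We compare $\theta$ with a solution of the ordinary heat equation, as has been done for figure-eight curves (cf. [G], [C]).

Fix $t_0$ with $\beta(t_0)-\alpha(t_0)\ge1$. Let $F(s,t)$ be the bounded solution of $F_t=F_{ss}$ on $\mathbb R\times(t_0,\infty)$ whose initial value is the indicator function of $\{|s|>2L(t_0)\}$. Then $0\le F\le1$, $F$ is even in $s$, and $F_s\ge0$ for $s\ge0$.

Regard $F$ as a function on the flow. By (1), $\Box F=F_s\,\partial_ts\le0$. So $\theta-\alpha(t_0)-F$ is a supersolution. It is nonnegative at time $t_0$ and at the free end, and its $s$-derivative vanishes at $o$. It is therefore nonnegative everywhere. Evaluating at $o$ and letting $t\to\omega$ gives
$$\lim_{t\to\omega}\alpha(t)-\alpha(t_0)\ \ge\ F(0,\omega)=\operatorname{erfc}\Bigl(\frac{L(t_0)}{\sqrt{\omega-t_0}}\Bigr).$$
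The left side tends to $0$ as $t_0\to\omega$. Hence $L(t)/\sqrt{\omega-t}\to\infty$.

On the other hand, $-L'=\int\kappa^2ds\le\pi k$, so $L(t)\le\pi\int_t^\omega k$. It follows that $(\omega-t)k(t)^2$ is unbounded as $t\to\omega$. That is, the singularity is of type II.

### Step 2. A differential inequality

On the set $U=\{\theta>\pi/2\}$, define
$$J=\kappa_s+\kappa^2\tan\theta=\cos\theta\,\Bigl(\frac{\kappa}{\cos\theta}\Bigr)_s .$$
This vanishes on vertically translating solutions. (For figure-eights, the corresponding quantity $J/\kappa^2$ is estimated in [CS] by counting zeros.) We claim that $J\le0$.

By (1),
$$\begin{aligned}\Box J&=4\kappa^2\kappa_s+(2\kappa^4-2\kappa_s^2)\tan\theta-2\kappa^4\tan\theta\sec^2\theta-4\kappa^2\kappa_s\sec^2\theta\\&=-2J^2\tan\theta .\end{aligned} \tag{11}$$
We regard this as a linear equation for $J$ with the locally bounded coefficient $-2J\tan\theta$.

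The set $U$ is empty for $t\le0$. Points with $\theta=\pi/2$ differ from $o$, so $\kappa>0$ there. Hence $J\to-\infty$ as $\theta\downarrow\pi/2$, uniformly on compact time intervals. Moreover,
$$k\sin\beta=\int k\sin\theta\,ds\ge\int\kappa\sin\theta\,ds=\cos\alpha-\cos\beta>-\cos\beta .$$
So at the free end $J=k(1+k\tan\beta)<0$ for $t>0$. The maximum principle now gives $J\le0$ on $U$.

### Step 3. The blow-up

The standard type-II blow-up, due to Hamilton, is defined as follows. For large $j$, choose $t_j\in[0,\omega-1/j]$ maximizing $(\omega-1/j-t)k(t)^2$. Call the maximum $M_j$, put $k_j=k(t_j)$, and set
$$\Gamma^j_t=k_j\bigl(\Gamma_{t_j+t/k_j^2}-e^{i\beta(t_j)}\bigr),\qquad -k_j^2t_j\le t<M_j .$$
By Step 1, $M_j\to\infty$. Hence $k_j\to\infty$ and $t_j\to\omega$.

By the choice of $t_j$, the rescaled curvature satisfies $\kappa^2\le M_j/(M_j-t)$. By (10), on bounded time intervals and for large $j$, the rescaled length satisfies $L^2\ge2(M_j-t)$. By (S2), every subsequence therefore has a further subsequence converging locally smoothly to a flow of half-infinite arcs, defined for all $t\in\mathbb R$.

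We keep the same notation on this limit, and call its endpoint the *tip*. The limit has the following properties.

* It satisfies $0\le\kappa\le1$ and $k(0)=1$, and the tip is at the origin at time $0$.
* At the tip, $\theta=\pi$ and $\kappa_s=0$, because the rescaled boundary condition is $\kappa_s=\kappa/k_j$.
* We have $J\le0$ on $U$. Each time slice of $U$ is an interval ending at the tip, of length at least $\pi/2$.

We finish with the strong maximum principle, as in Hamilton's treatment of eternal solutions [H], but with $J$ in place of the Harnack quantity. At the tip,
$$J=0,\qquad J_s=\kappa_{ss}+\kappa^3=k'.$$
Since $J\le0$ and $s$ increases towards the tip, $k'\ge0$. Together with $k\le1=k(0)$, this forces $k\equiv1$ for $t\ge0$.

Suppose that $J$ were negative somewhere. The strong maximum principle and Hopf's lemma, applied to (11), would then give $k'=J_s>0$ at the tip at all later times. This is impossible, so $J\equiv0$.

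It follows that $k'\equiv0$, so $k\equiv1$. It also follows that $\kappa/\cos\theta$ is constant on each time slice of $U$. Thus
$$\theta_s=\kappa=-\cos\theta.$$
The solution of this ODE with $\theta=\pi$ at the tip never reaches $\pi/2$, so $U$ is the whole flow. The tip moves with velocity $\kappa N=(0,-1)$. Integrating, we find that the limit is
$$y=\log\cos x-t,\qquad 0\le x<\pi/2 .$$
This does not depend on the subsequence, so the whole sequence converges. This proves (c) and completes the proof of the Theorem. ∎
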